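\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\djs}{\mathit{DJ}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Colorings and the first Pontrjagin class]
{Colorings of simplicial complexes and the first Pontrjagin class}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Notbohm's theorem relating colorings of a simplicial
complex to splittings of the canonical bundle over its Davis-Januszkiewicz
space. The splitting is pulled back from wedges of projective spaces, and the
coloring is read off from the first Pontrjagin class.
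\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Davis and Januszkiewicz realized the Stanley-Reisner algebra of a finite
simplicial complex $K$ as the cohomology of a space $\djs(K)$. This space
carries a canonical vector bundle $\lambda$, the sum of one complex line bundle
for each vertex. When $K$ is dual to the boundary of a simple $n$-polytope and
can be colored with $n$ colors, they found that $n$ line bundles and a trivial
summand suffice \cite[Sections 4 and 6]{daja}. Notbohm extended this to all
complexes and any number of colors, and proved the converse \cite{no}. The
purpose of this note is to simplify both directions of his proof.

We first set up the notation. Let $K$ be a simplicial complex with vertex set
$[m]=\{1,\dots,m\}$. An {\it $r$-coloring} of $K$ is a map
$g\colon [m]\lra [r]$ which is injective on each face, in other words a
non-degenerate simplicial map to the full simplex on $[r]$. The
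{\it Stanley-Reisner algebra} $\Z[K]$ is obtained from $\Z[v_1,\dots,v_m]$,
with $\deg v_j=2$, by setting $\prod_{j\in\mu}v_j=0$ for all $\mu\notin K$.
Write $T$ for the circle group. The quotient map onto
$\Z[K]=H^*(\djs(K);\Z)$ is induced by a map $f\colon\djs(K)\lra BT^m$, and
$\lambda$ is the bundle classified by $f$ followed by the standard map
$BT^m\lra BU(m)$.

We write $\xi_\R$ for the real bundle underlying a complex bundle $\xi$, and
$\C^k$, $\R^k$ for trivial bundles. Two bundles are {\it stably isomorphic} if
they become isomorphic after adding trivial bundles, possibly of different
ranks.

\begin{thm}[{Notbohm \cite[Theorem 1.1]{no}}]\label{main}
For $1\leq r\leq m$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $K$ has an $r$-coloring.
\item[(ii)] $\lambda\cong\nu_1\oplus\dots\oplus\nu_r\oplus\C^{m-r}$ for some
complex line bundles $\nu_i$.
\item[(iii)] $\lambda_\R\cong\theta_1\oplus\dots\oplus\theta_r\oplus
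\R^{2(m-r)}$ for some real $2$-plane bundles $\theta_i$.
\item[(iv)] $\lambda$ is stably isomorphic to a sum of $r$ complex line
bundles.
\item[(v)] $\lambda_\R$ is stably isomorphic to a sum of $r$ real $2$-plane
bundles.
\end{enumerate}
\end{thm}

The bound $r\leq m$ only serves to give (ii) and (iii) a meaning. For $r>m$
the other three statements hold trivially.

Our proof rests on two observations. Each color class maps $\djs(K)$ to a
wedge of projective spaces, where the required splitting can be checked one
summand at a time. Conversely, by the first Pontrjagin class, a splitting
assigns unit vectors in $\Z^r$ to the vertices so that adjacent vertices get
orthogonal vectors. Such a vector lies on a coordinate axis, and this axis is
the color. The second observation also gives a formula for the chromatic
number.

\begin{cor}\label{chromatic}
The least number of colors needed for $K$ is the least $r$ such that
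$v_1^2+\dots+v_m^2$ is a sum of $r$ squares of elements of degree $2$
in $\Z[K]$.
\end{cor}

In \cite{no} the splitting comes from an explicit equivariant isomorphism over
the moment angle complex. The coloring comes from a second model of $\djs(K)$
and the classification of maps from the classifying space of a torus to
$BSO(2k+1)$. The closest later work is that of Dobrinskaya, M{\o}ller and
Notbohm \cite{dmn}, who more generally allow a bounded number of vertices of
each color in a face. They obtain splittings from bundle epimorphisms onto
trivial bundles \cite[Section 4]{dmn}, following \cite[Proposition 3.1]{no2}.
They detect colorings by factorizations of the total class $\prod_j(1+v_j)$,
with coefficients in a unique factorization domain \cite[Theorem 1.2]{dmn}.
For duals of simple $n$-polytopes, L\"u, Ma and Sun gave a criterion involving
only the $n$-th Chern class \cite[Section 4]{lms}.

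The proof below constructs no bundle maps and needs neither a classification
of maps between classifying spaces nor a factorization criterion. Its one
computation is the expansion of a sum of squares. It proves all of
Theorem \ref{main}, but does not address the equivariant refinement
\cite[Corollary 3.2]{no} or the more general colorings of \cite{dmn}.

Section \ref{model} recalls the standard model of $\djs(K)$, and
Section \ref{wedges} splits the bundle belonging to one color class.
Theorem \ref{main} and its corollary are proved in Section \ref{proof}.
Cohomology has integer coefficients throughout.

\section{A model for $\djs(K)$}\label{model}

Give $BT=\C P^\infty$ its usual cell structure, with the $0$-cell as base
point. Let $\gamma$ be the universal line bundle over $BT$ and $\gamma_j$ its
pullback to $BT^m$ along the $j$-th projection. For $\alpha\subseteq[m]$, let
$BT^\alpha\subseteq BT^m$ consist of the points whose coordinates outside
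$\alpha$ are the base point. By Buchstaber and Panov
\cite[Theorem 6.29]{bupa}, the space $\djs(K)$ is homotopy equivalent to the
union of the $BT^\alpha$ over all faces $\alpha$, in such a way that $f$
corresponds to the inclusion. The statements of Theorem \ref{main} are
invariant under homotopy equivalence, so we take
$$
\djs(K)=\bigcup_{\alpha\in K}BT^\alpha,\qquad
\lambda=\lambda_1\oplus\dots\oplus\lambda_m,
$$
where $\lambda_j$ is the restriction of $\gamma_j$ and $c_1(\lambda_j)=v_j$.

This CW complex has one $0$-cell and no $1$-cells, so it is simply connected.
By the definition of $\Z[K]$, the $v_j$ form a basis of $H^2(\djs(K))$. The
squares $v_j^2$, together with the products $v_jv_k$ for the edges $\{j,k\}$
of $K$, form a basis of $H^4(\djs(K))$.

\section{Bundles over wedges}\label{wedges}

Recall that two complex bundles of rank $s$ over a wedge of connected CW
complexes are isomorphic if they are isomorphic over each summand. Indeed,
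choose pointed classifying maps. On each summand they are homotopic, and since
$BU(s)$ is simply connected the homotopies can be taken to fix the base point
\cite[Proposition 4A.2]{ha}. They then fit together to a homotopy on the wedge.

This gives a direct proof of the following non-equivariant form of
\cite[Lemma 3.1]{no}, a statement which goes back to
\cite[Section 6.2]{daja}.

\begin{lem}\label{class}
Let $S\subseteq[m]$ have $s\geq1$ elements and meet each face of $K$ in at
most one vertex. Then
$$
\bigoplus_{j\in S}\lambda_j\;\cong\;
\Bigl(\bigotimes_{j\in S}\lambda_j\Bigr)\oplus\C^{s-1}.
$$
\end{lem}

\begin{proof}
The projection $BT^m\lra BT^S$ sends $BT^\alpha$ to $BT^{\alpha\cap S}$, so it
maps $\djs(K)$ into the wedge $W=\bigvee_{j\in S}BT^{\{j\}}$. The two sides
are the pullbacks of the bundles $\bigoplus_{j\in S}\gamma_j$ and
$(\bigotimes_{j\in S}\gamma_j)\oplus\C^{s-1}$ over $W$. On each summand of
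$W$, one of the $\gamma_j$ is $\gamma$ and the others are trivial. Thus both
bundles restrict to $\gamma\oplus\C^{s-1}$ on every summand, and so they are
isomorphic over $W$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We use two standard properties of the first Pontrjagin class. It is unchanged
by adding a trivial bundle, and $p_1(\xi_\R)=c_1(\xi)^2-2c_2(\xi)$ for every
complex bundle $\xi$ \cite[Lemma 15.2 and Corollary 15.5]{mist}. For complex
line bundles $\nu_i$ the latter formula reads
\begin{equation}\label{pone}
p_1\Bigl(\bigoplus_i(\nu_i)_\R\Bigr)=\sum_i c_1(\nu_i)^2.
\end{equation}

\begin{lem}\label{squares}
If $v_1^2+\dots+v_m^2=x_1^2+\dots+x_r^2$ for some elements $x_i\in\Z[K]$ of
degree $2$, then $K$ has an $r$-coloring.
\end{lem}

\begin{proof}
Write $x_i=\sum_j a_{ij}v_j$ and put $a_j=(a_{1j},\dots,a_{rj})\in\Z^r$. With
the standard inner product on $\Z^r$, the hypothesis becomes
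$$
\sum_j v_j^2\;=\;\sum_j\langle a_j,a_j\rangle\,v_j^2
\;+\sum_{\text{edges }\{j,k\}}2\langle a_j,a_k\rangle\,v_jv_k.
$$
Comparing coefficients, we get $\langle a_j,a_j\rangle=1$ for each vertex and
$\langle a_j,a_k\rangle=0$ for each edge. By the first equation, the integer
vector $a_j$ has exactly one nonzero entry, say in position $g(j)\in[r]$. By
the second, $g(j)\neq g(k)$ for each edge $\{j,k\}$. Hence $g$ is injective on
every face.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and let $t\leq r$ be the number of nonempty color classes. Summing
Lemma \ref{class} over these classes expresses $\lambda$ as a sum of $t$ line
bundles and $\C^{m-t}$. Taking $r-t$ of the trivial summands as further line
bundles gives (ii).

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(v) and
(ii)$\Rightarrow$(iv)$\Rightarrow$(v) follow by forgetting complex structures
and trivial summands.

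Assume (v). Since $\djs(K)$ is simply connected, each of the $r$ plane bundles
is orientable. As $SO(2)=U(1)$, they are of the form $(\nu_i)_\R$ for complex
line bundles $\nu_i$. Now \eqref{pone} gives
$$
\sum_{j=1}^m v_j^2=p_1(\lambda_\R)=\sum_{i=1}^r c_1(\nu_i)^2,
$$
and Lemma \ref{squares} gives (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{chromatic}]
Given an $r$-coloring $g$, put $x_i=\sum_{g(j)=i}v_j$. Distinct vertices $j,k$
of the same color satisfy $v_jv_k=0$, so $\sum_i x_i^2=\sum_j v_j^2$. The
converse is Lemma \ref{squares}.
\end{proof}

\begin{rem}
(a) In the language of Lov\'asz \cite{lo}, the vectors $a_j$ form an
orthonormal representation of the complement of the graph of $K$. It is their
integrality that turns this representation into a coloring.

(b) Some authors allow elements $j\in[m]$ with $\{j\}\notin K$. For these
$v_j=0$. The proof covers this convention as well: omit such $j$ from the
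bases in Section \ref{model} and from the sums in Lemma \ref{squares}, and
give them any color.
\end{rem}

\begin{thebibliography}{9}

\bibitem{bupa}
V.~M. Buchstaber and T.~E. Panov,
{\it Torus actions and their applications in topology and combinatorics},
University Lecture Series 24, Amer. Math. Soc., 2002.

\bibitem{daja}
M.~W. Davis and T.~Januszkiewicz,
{\it Convex polytopes, Coxeter orbifolds and torus actions},
Duke Math. J. 62 (1991), 417--451.

\bibitem{dmn}
N.~Dobrinskaya, J.~M. M{\o}ller and D.~Notbohm,
{\it Vertex colorings of simplicial complexes},
arXiv:1007.0710.

\bibitem{ha}
A.~Hatcher,
{\it Algebraic topology},
Cambridge University Press, 2002.

\bibitem{lo}
L.~Lov\'asz,
{\it On the Shannon capacity of a graph},
IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{lms}
Z.~L\"u, J.~Ma and Y.~Sun,
{\it Elementary symmetric polynomials in Stanley--Reisner face ring},
arXiv:1602.08837.

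\bibitem{mist}
J.~W. Milnor and J.~D. Stasheff,
{\it Characteristic classes},
Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem{no}
D.~Notbohm,
{\it Colorings of simplicial complexes and vector bundles over
Davis-Januszkiewicz spaces},
arXiv:0905.4454.

\bibitem{no2}
D.~Notbohm,
{\it Vector bundles over Davis-Januszkiewicz spaces with prescribed
characteristic classes},
arXiv:0905.4461.

\end{thebibliography}

\end{document}
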